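\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\mK}{\mathcal K}
\newcommand{\mU}{\mathcal U}
\newcommand{\mB}{\mathcal B}
\newcommand{\mD}{\mathcal D}
\newcommand{\curl}{\nabla\times}
\newcommand{\dvg}{\nabla\cdot}
\newcommand{\bO}{\partial\Omega}
\newcommand{\cO}{\overline\Omega}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Thermo-acoustic tomography for Maxwell's equations]{Global uniqueness and optimal stability in thermo-acoustic tomography for Maxwell's equations}
\author{Claude}
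\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of the refractive index and the conductivity in the time-harmonic Maxwell system from the absorbed energies $\sigma|E_j|^2$, $1\le j\le J$. We prove that two suitable illuminations determine both coefficients among all smooth positive ones, and that four give global Lipschitz stability without loss of derivatives. Neither result needs boundary measurements, a smallness condition or an injectivity hypothesis. When boundary measurements are available, we find the best possible loss of derivatives for every $J$: it is infinite for $J=1$, one for $J=2$, one half for $J=3$, and zero from $J=4$ on.
\end{abstract}

\maketitle

\section{Introduction}

In thermo-acoustic tomography (TAT), a body is exposed to microwaves, and the energy that it absorbs is converted into sound. An acoustic inverse source problem recovers the absorbed energy at every point of the body. The quantitative step (QTAT), which is our subject, has to extract the electrical coefficients from this internal information.

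At frequency $\omega>0$, the electric field in a body $\Omega\subset\R^3$ with refractive index $n$ and conductivity $\sigma$ solves
\begin{equation}\label{eq:max}
\curl\curl E=qE\ \text{ in }\Omega,\qquad \nu\times E=f\ \text{ on }\bO,\qquad q:=\omega^2n+i\omega\sigma.
\end{equation}
Here $\nu$ is the outer unit normal and $f$ is the illumination. Illuminations $f_1,\dots,f_J$ produce the data $H_j=\sigma|E_j|^2$, from which one wants to find $q$.

The recovery of $\sigma$ alone was studied in \cite{BRUZ} and, for a scalar model, in \cite{AGJN}. For both coefficients, the strongest published result that we know is due to Bal and Zhou \cite{BZ}, who use the methods of \cite{B2,KS}. They construct four illuminations for which the linearized problem, supplemented with Dirichlet data for the coefficients and the fields, is elliptic. This gives an estimate without loss of derivatives, up to a possible finite-dimensional kernel. They then treat the nonlinear problem by linearization. For this they add Neumann data and assume that the linearized operator is injective, which is known near analytic coefficients and on small domains. Other ways of selecting illuminations for hybrid problems are developed in \cite{A,AC}, and non-elliptic hybrid problems for the conductivity equation are analyzed in \cite{B1,BHK,MS}. The computations in \cite{SLT} indicate that QTAT can suffer from non-uniqueness unless several illuminations are used.

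We prove that two illuminations give global uniqueness, and that with four the estimate of \cite{BZ} holds for the nonlinear problem, with no kernel and no boundary terms. We also determine the optimal loss of derivatives for each $J$. In particular, four is the least number of illuminations for which no derivative is lost, and two is the least number for which the loss is finite.

Two observations drive the proofs. First, two suitably polarized fields yield a wave equation for $\log|q|$, coupled to elliptic equations for the other unknowns, and a Carleman weight with a second large parameter absorbs the coupling. Second, a generic illumination of finite smoothness contains oscillations of arbitrarily high frequency. Their imprint on $H$ supplies the Cauchy data that the Carleman estimate requires.

The results are stated in Section \ref{sec:results}. Section \ref{sec:hyp} contains the Carleman argument, Section \ref{sec:bdry} the determination of the Cauchy data, and Section \ref{sec:ell} the estimate for four illuminations. Lower bounds are proved in Section \ref{sec:opt}. The fields that we use are built from complex geometric optics (CGO) solutions in Section \ref{sec:CGO}.

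\section{The QTAT problem and main results}\label{sec:results}

Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary. The admissible media form the set
\[
\mQ=\{q\in C^\infty(\cO):\ n>0,\ \sigma>0\text{ on }\cO\},
\]
with the $C^\infty$ topology. Fix an arbitrary integer $m\ge6$, and let $TH^m$ be the space of tangential fields in $H^m(\bO;\C^3)$. We write $S_qf$ for the solution of \eqref{eq:max}, and set $E_j=S_qf_j$ and $H_j=\sigma|E_j|^2$. A tilde marks the corresponding quantities for a second medium $\tilde q$ and the same illuminations. The dot product on $\C^3$ is bilinear. A set is \emph{residual} if it contains a countable intersection of open dense sets.

\begin{theorem}\label{thm:uniq}
For every $q\in\mQ$ there is a nonempty open set $\mU\subset(TH^m)^2$ such that the following holds for all $(f_1,f_2)$ in a residual subset of $\mU$. If $\tilde q\in\mQ$ satisfies $\tilde H_1=H_1$ and $\tilde H_2=H_2$, then $\tilde q=q$.
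\end{theorem}

\begin{theorem}\label{thm:lip}
For every $q\in\mQ$ there is a nonempty open set $\mU\subset(TH^m)^4$ such that the following holds for all $(f_1,\dots,f_4)$ in a residual subset of $\mU$. For every compact set $\mK\subset\mQ$ there is a constant $C$ with
\begin{equation}\label{eq:lip}
\|\tilde q-q\|_{H^k(\Omega)}+\sum_{j=1}^4\|\tilde E_j-E_j\|_{H^k(\Omega)}\le C\sum_{j=1}^4\|\tilde H_j-H_j\|_{H^k(\Omega)}
\end{equation}
for all $\tilde q\in\mK$ and $k=0,\dots,m$. For a fixed $\mK$, such an estimate holds on an open dense subset of $\mU$, which in particular contains smooth illuminations.
\end{theorem}

To compare different values of $J$ we allow, as in \cite{BZ}, measurements of the Cauchy data of $V=(\tilde q-q,\tilde E_1-E_1,\dots,\tilde E_J-E_J)$. Consider the estimate with a loss of $\ell$ derivatives,
\begin{equation}\label{eq:loss}
\|\tilde q-q\|_{H^{k-\ell}(\Omega)}\le C\Big(\sum_{j=1}^J\|\tilde H_j-H_j\|_{H^k(\Omega)}+\|V\|_{H^{3/2}(\bO)}+\|\partial_\nu V\|_{H^{1/2}(\bO)}\Big).
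\end{equation}

\begin{theorem}\label{thm:loss}
Let $q\in\mQ$, and set $\ell_1=\infty$, $\ell_2=1$, $\ell_3=\frac12$, $\ell_4=0$.
\begin{enumerate}
\item[(i)] For $J=2,3,4$ there are $J$ smooth illuminations for which \eqref{eq:loss} holds with $k=2$ and $\ell=\ell_J$, uniformly for $\tilde q$ in any compact subset of $\mQ$.
\item[(ii)] Let $J\le3$, $\ell<\ell_J$ and $0\le k\le m$. For any $f_1,\dots,f_J\in TH^m$ there is a sequence of media converging to $q$ in $\mQ$ along which \eqref{eq:loss} fails for every constant $C$.
\end{enumerate}
\end{theorem}

\begin{remark}
As in \cite{BZ}, the illuminations depend on $q$, but not on $\tilde q$. Some selection is necessary (Remark \ref{rem:radial}), and we do not decide whether one finite family can serve all media. For $J=1$, Theorem \ref{thm:loss} excludes \eqref{eq:loss} for every illumination, whereas we prove actual non-uniqueness only in the settings of Proposition \ref{prop:one} and Remark \ref{rem:radial}.
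\end{remark}

The illuminations are selected through the polarizations of their fields. Where $E_j\ne0$, define
\[
M_j=\frac{\Re(E_j\otimes\bar E_j)}{|E_j|^2},\qquad N_j=\frac{\bar E_j\times E_j}{i|E_j|^2}.
\]
Thus $N_j$ is a real vector, and $M_j$ is a real symmetric matrix of trace one, which we identify with the quadratic form $M_j(x,\xi)=\xi\cdot M_j(x)\xi$. We use three conditions on fields that vanish nowhere in $\cO$.
\begin{enumerate}
\item[(H)] There are real constants $c_j$ with $\sum c_j=0$ such that $P=\sum c_jM_j$ is negative definite on the plane $\xi_3=0$ at every point of $\cO$.
\item[(S)] $J=3$, and $p_1=M_2-M_1$, $p_2=M_1-M_3$ and their Poisson bracket $\{p_1,p_2\}$ have no common zero in $\cO\times(\R^3\setminus0)$.
\item[(E)] $J=4$, and at every point of $\cO$ the forms $M_i-M_j$ have no common zero in $\C^3\setminus0$ and the vectors $N_1,\dots,N_4$ are affinely independent.
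\end{enumerate}
These conditions are open with respect to the illuminations. The next lemma is proved in Section \ref{sec:CGO}.

\begin{lemma}\label{lem:fields}
For every $q\in\mQ$ there are two smooth illuminations satisfying {\rm(H)}, three satisfying {\rm(H)} and {\rm(S)}, and four satisfying {\rm(H)} and {\rm(E)}.
\end{lemma}

We end this section with some facts about the forward problem. With $\alpha=\nabla\log q$, problem \eqref{eq:max} is equivalent to
\begin{equation}\label{eq:ell}
\Delta E+\nabla(\alpha\cdot E)+qE=0\ \text{ in }\Omega,\qquad \nu\times E=f,\quad \dvg E+\alpha\cdot E=0\ \text{ on }\bO.
\end{equation}
Indeed, \eqref{eq:ell} implies that $\dvg E+\alpha\cdot E$ is annihilated by $\Delta+q$, and so vanishes because $\Im q>0$. The problem \eqref{eq:ell} is elliptic of index zero, and it is uniquely solvable, again because $\Im q>0$. Hence $S_q:TH^r\to H^{r+1/2}(\Omega)$ is bounded for $r\ge2$ and depends continuously on $q$.

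We use the following standard properties of the classical Boutet de Monvel calculus \cite{BdM,G}. It contains the solution operators of uniquely solvable elliptic boundary problems. In particular $S_q$ is a Poisson operator, and the traces of a Poisson operator and of its derivatives are pseudodifferential operators on $\bO$. Principal interior and boundary symbols are multiplicative and are computed by freezing coefficients. Operators of order and class zero are bounded on $H^k(\Omega)$, $k\ge0$, and form an algebra closed under adjoints. If both principal symbols of such an operator are invertible, then it is Fredholm with smooth kernel, and its inverse, when it exists, belongs to the algebra.

Let $W=G_qF$ solve $\curl\curl W-qW=F$ with $\nu\times W=0$. Take $\psi\in H^1_0(\Omega)$ with $\dvg(q\nabla\psi)=\dvg F$. Then $W+\nabla\psi$ solves \eqref{eq:ell} with $f=0$ and with the divergence-free source $q\nabla\psi-F$. Therefore $G_q$ has order and class zero, and
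\begin{equation}\label{eq:G}
G_q(qF)=-\nabla\Delta_D^{-1}\dvg F\quad\text{modulo an operator of order }-1,
\end{equation}
where $\Delta_D$ is the Dirichlet Laplacian. Since $\tilde E_j-E_j=G_q((\tilde q-q)\tilde E_j)$, the derivative of $H_j$ in the direction $\dot q=\omega^2\dot n+i\omega\dot\sigma$ is
\begin{equation}\label{eq:L}
L_j\dot q=\dot\sigma|E_j|^2+2\sigma\Re\big(\bar E_j\cdot G_q(\dot qE_j)\big).
\end{equation}

Differences will be expressed through
\begin{equation}\label{eq:diff}
u=\log(\tilde q/q),\qquad a=\Re u,\qquad b=\log(\tilde\sigma/\sigma),\qquad W_j=\tilde E_j-E_j.
\end{equation}
Each identity between differences has a \emph{linearized version}, obtained by putting $\tilde q=q+\eps\dot q$, dividing by $\eps$ and letting $\eps\to0$. There the same letters denote $u=\dot q/q$, $a=\Re u$, $b=\dot\sigma/\sigma$ and $W_j=G_q(\dot qE_j)$. We use $(a,b)$ as real coordinates for $\dot q$, and extend $L_j$ complex-linearly to complex pairs $(a,b)$. By \eqref{eq:G}, the principal interior symbol of $L_j$ is
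\begin{equation}\label{eq:symb}
(a,b)\longmapsto H_j\big(b-2|\xi|^{-2}M_j(x,\xi)\,a\big).
\end{equation}

\section{Hyperbolicity}\label{sec:hyp}

In this section $\tilde q$ ranges over a compact subset of $\mQ$, and $\mD$ denotes the expression in parentheses in \eqref{eq:loss} with $k=2$.

\begin{proposition}\label{prop:hyp}
If $f_1,\dots,f_J\in TH^m$ satisfy {\rm(H)}, then $\|\tilde q-q\|_{H^1(\Omega)}\le C\mD$. The linearized version of this estimate holds for all smooth $\dot q$.
\end{proposition}

We first derive a linear system for $w=(a,b,W_1,\dots,W_J)$. Following \cite{BZ}, apply the Laplacian to $H=\sigma|E|^2$ and use \eqref{eq:ell}. This gives
\[
\Delta H=H\,\Delta\log\sigma-2\sigma\Re(E\otimes\bar E):\nabla^2\log|q|+\Gamma(q,\nabla q,E,\nabla E)
\]
with a smooth function $\Gamma$. The map $q\mapsto(\log|q|,\log\sigma)$ is a diffeomorphism from the open quadrant onto a half-plane. By the mean value theorem, $u$ and $\tilde q-q$ are linear combinations of $a$ and $b$ with smooth coefficients. Subtracting the equations for the two media, we obtain
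\begin{align}
\Delta b-2M_j:\nabla^2a&=H_j^{-1}\Delta(\tilde H_j-H_j)+O_1(w),\label{eq:A}\\
\Delta W_j+\nabla(E_j\cdot\nabla u)&=O_1(w).\label{eq:B}
\end{align}
Here $O_1(w)$ stands for real-linear expressions in $w$ and $\nabla w$ with uniformly bounded coefficients. The linearized system has the same form.

The combination of the equations \eqref{eq:A} with the coefficients $c_j$ has principal part $-2P:\nabla^2a$. Since $P$ is traceless, (H) forces $P_{33}>0$. Thus $P:\nabla^2$ is a wave operator with time variable $t=x_3$.

For large parameters $K$ and $\tau$, put
\[
\rho=\tau e^{-Kt},\qquad h=\rho/K,\qquad \|v\|_p=\|e^h\rho^pv\|_{L^2},\qquad [v]_p=\|\nabla v\|_p+\|v\|_{p+1}.
\]
Then $h'=-\rho$ and $h''=K\rho$. We always take $\tau$ so large that $\rho\ge K^2$ on a slab $|t|\le t_0$ containing $\cO$. The second estimate below is a form of the one in \cite{IP}, and the use of a second large parameter for coupled systems goes back to work such as \cite{EI}.

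\begin{lemma}\label{lem:carl}
Assume {\rm(H)}. For large $K$, the following hold for all $v\in H^2_0(\Omega)$, with $C$ independent of $K$ and $\tau$.
\begin{enumerate}
\item[(i)] $[v]_1\le C\|P:\nabla^2v\|_0$.
\item[(ii)] If $\Delta v=\dvg F+F_0$ with $F\in H^1_0(\Omega)$ and $F_0\in L^2(\Omega)$, and if $p\in\{0,\frac12\}$, then
\[
K^{1/2}[v]_p\le C\big(\|F\|_{p+1/2}+\|F_0\|_{p-1/2}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $v$ is real. Integration by parts gives
\[
\int e^{2h}\rho\,v_t\,P:\nabla^2v=\frac12\int e^{2h}\rho(2\rho+K)\Big(P_{33}v_t^2-\sum_{i,j\le2}P_{ij}\partial_iv\,\partial_jv\Big)+O\big(\|\nabla v\|_{1/2}^2\big).
\]
The quadratic form on the right is positive definite, so $\|\nabla v\|_1\le C\|P:\nabla^2v\|_0$. Integrating $\partial_t(e^{2h}\rho^3v^2)$ gives $\|v\|_2\le\|v_t\|_1$.

(ii) For a compactly supported $y\in H^1(\R)$, a real weight $\varphi$ and $\kappa\ge0$, expanding the square gives
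\begin{equation}\label{eq:1d}
\int e^{2\varphi}|y'\pm\kappa y|^2=\int|(e^\varphi y)'|^2+\int\big((-\varphi'\pm\kappa)^2+\varphi''\big)e^{2\varphi}|y|^2.
\end{equation}
Extend all functions by zero, take the Fourier transform in $(x_1,x_2)$, and set $\kappa=|\xi'|$. Then $y=(\partial_t+\kappa)\hat v-\hat F_3$ satisfies
\[
(\partial_t-\kappa)y=\kappa\hat F_3+i\xi'\cdot\hat F'+\hat F_0.
\]
Choose $e^\varphi=e^h\rho^{p+1/2}/(\rho+\kappa)$. Uniformly in $\kappa$ we have $\varphi'=-\rho+O(K)$ and $\varphi''=K\rho+O(K^2)$. Treating the cases $\kappa\le3\rho$ and $\kappa>3\rho$ separately, we find
\[
(\varphi'+\kappa)^2+\varphi''\ge cK\rho^{-1}(\rho+\kappa)^2.
\]
By \eqref{eq:1d} with the minus sign, $K^{1/2}\|y\|_p\le C(\|\hat F\|_{p+1/2}+\|\hat F_0\|_{p-1/2})$, where the norms are now taken in $t$. Since $\rho\ge K$, the same bound holds for $(\partial_t+\kappa)\hat v=y+\hat F_3$. Next, \eqref{eq:1d} with the plus sign and $e^\varphi=e^h\rho^p$ gives
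\[
\|\hat v'\|_p+\|(\rho+\kappa)\hat v\|_p\le C\|(\partial_t+\kappa)\hat v\|_p.
\]
It remains to square and integrate in $\xi'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hyp}]
Subtract from $w$ an extension of its Cauchy data whose $H^2$ norm is at most $C\mD$. We may then assume that $w\in H^2_0(\Omega)$, and that the right-hand sides of \eqref{eq:A} and \eqref{eq:B} have the form $O_1(w)+g$ with $\|g\|_{L^2}\le C\mD$. Let $X=[w]_0+\|g\|_0$. The wave equation for $a$ and Lemma \ref{lem:carl}(i) give
\[
[a]_1\le CX.
\]
Write \eqref{eq:A} as $\Delta b=\dvg(2M_1\nabla a)+O_1(w)+g$. Part (ii) of the lemma with $p=\frac12$ gives
\[
K^{1/2}[b]_{1/2}\le C([a]_1+X)\le CX.
\]
Part (ii) with $p=0$, applied to the components of \eqref{eq:B}, gives
\[
K^{1/2}[W_j]_0\le C\big([a]_{1/2}+[b]_{1/2}+K^{-1}X\big)\le CK^{-1/2}X.
\]
As $\rho\ge K^2$, these three bounds imply $[w]_0\le CK^{-1}X$. Fix $K>2C$, and then fix $\tau$. We obtain $\|w\|_{H^1}\le C\mD$. The same proof applies to the linearized system.
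\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loss}(i)]
Take the illuminations of Lemma \ref{lem:fields}. The case $J=2$ is Proposition \ref{prop:hyp}. For $J=3,4$, keep the function $w\in H_0^2(\Omega)$ of the last proof and extend it by zero. Extend the $M_j$ smoothly beyond $\cO$. Let $P_i$ run through the operators whose symbols $p_i$ are the differences of the $M_j$. By \eqref{eq:A},
\[
Z:=\sum_i\|P_ia\|_{L^2}+\|a\|_{H^1}\le C\mD.
\]
If $J=4$, then $\sum P_i^*P_i$ is elliptic near $\cO$ by (E), and so $\|a\|_{H^2}\le CZ$.

If $J=3$, we use the commutator argument for subelliptic estimates (see \cite{Ho}). Let $R$ have order zero and principal symbol $\{p_1,p_2\}/|\xi|^3$. Since $P_i^*R-RP_i$ has order one,
\[
|\langle[P_1,P_2]a,Ra\rangle|=|\langle P_2a,P_1^*Ra\rangle-\langle P_1a,P_2^*Ra\rangle|\le CZ^2.
\]
The third-order operator $iR^*[P_1,P_2]+\sum_{i\le2}P_i^*(1-\Delta)^{-1/2}P_i$ has principal symbol
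\[
|\xi|^{-3}\{p_1,p_2\}^2+|\xi|^{-1}(p_1^2+p_2^2),
\]
which is positive near $\cO$ by (S). G\aa rding's inequality gives $\|a\|_{H^{3/2}}\le CZ$.

In both cases $\|a\|_{H^{2-\ell_J}}\le C\mD$. By \eqref{eq:A} we then have $\|\Delta b\|_{H^{-\ell_J}(\R^3)}\le C\mD$, so $b$ satisfies the same bound as $a$. Adding back the extension of the Cauchy data completes the proof.
\end{proof}

\section{Determination at the boundary}\label{sec:bdry}

We now show that one generic illumination determines the Cauchy data of the medium and of its own field. Probing the boundary with oscillating data is classical; see \cite{SU} and, for Maxwell's equations, \cite{JM}. The idea of packing infinitely many probes into one input appears, for a parabolic equation, in \cite{CY}.

Cover $\bO$ by finitely many small open sets $\Sigma$. For each of them choose a smooth real function $\phi_0$ with $d\phi_0\ne0$ on a neighborhood of $\overline\Sigma$. Choose also two smooth real tangential fields that are supported in this neighborhood and span the tangent plane at each point of $\Sigma$. A \emph{probe} is one of the finitely many families
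\[
g_\lambda=e^{i\lambda\phi}\,\nu\times p,\qquad\lambda\ge1,
\]
where $\phi=\pm\phi_0$ and $p$ is one of the two fields. Let $\xi$ be the tangential gradient of $\phi$, and set
\[
v=p-i|\xi|^{-1}(\xi\cdot p)\,\nu.
\]
At each point of $\Sigma$, the vectors $v$ of the four associated probes span $\C^3$.

\begin{lemma}\label{lem:symb}
Let $D=S_{\tilde q}-S_q$. On $\Sigma$, and with all tangential derivatives,
\begin{gather*}
e^{-i\lambda\phi}S_qg_\lambda=v+O(\lambda^{-1}),\qquad e^{-i\lambda\phi}\partial_\nu S_qg_\lambda=O(\lambda),\\
e^{-i\lambda\phi}Dg_\lambda=-\frac{\nabla u\cdot v}{2\lambda|\xi|}\,\nu+O(\lambda^{-2}).
\end{gather*}
If $\nabla u=0$ on $\bO$, then also $\partial_\nu Dg_\lambda=O(\lambda^{-1})$. The linearized versions hold as well.
\end{lemma}

\begin{proof}
All these traces are pseudodifferential operators applied to $g_\lambda$, so it suffices to find their orders and principal symbols. Let $z$ be the distance to the boundary. The frozen principal part of \eqref{eq:ell} has the decaying solution $ve^{i\zeta\cdot x}$, where $\zeta=\xi-i|\xi|\nu$, because $\zeta\cdot\zeta=\zeta\cdot v=0$. This gives the first line.

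For $E=S_qg$, the field $W=Dg$ solves
\[
\Delta W+\nabla(\tilde\alpha\cdot W)+\tilde qW=-\nabla(\nabla u\cdot E)-(\tilde q-q)E,
\]
with $\nu\times W=0$ and $\dvg W+\tilde\alpha\cdot W=-\nabla u\cdot E$ on $\bO$. Hence $D$ is one order lower than $S_q$. The frozen principal problem is solved by $W=-\nabla\psi$, where $\Delta\psi=(\nabla u\cdot v)e^{i\zeta\cdot x}$ and $\psi|_{z=0}=0$. Explicitly,
\[
\psi=-\frac{\nabla u\cdot v}{2|\xi|}\,z\,e^{i\zeta\cdot x},
\]
which gives the second line. If $\nabla u=0$ on $\bO$, this principal symbol vanishes, and $D$ is two orders lower than $S_q$.
\end{proof}

Fix an illumination $f$, with fields $E$ and $\tilde E$, and let $W=\tilde E-E$. Define
\begin{equation}\label{eq:T}
\mB(f,g)=\tilde\sigma\,\overline{S_{\tilde q}f}\cdot S_{\tilde q}g-\sigma\,\overline{S_qf}\cdot S_qg,\qquad Tg=\mB(f,g).
\end{equation}
Note that $\mB(f,f)=\tilde H-H$.

\begin{lemma}\label{lem:alg}
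Suppose that $f$ and $E\cdot\nu$ are nonzero on dense subsets of $\bO$. Suppose also that for each probe there is a sequence $\lambda\to\infty$ along which
\begin{equation}\label{eq:test}
\int_{\bO}\chi e^{-i\lambda\phi}\,\partial_\nu^l\,Tg_\lambda=O(\lambda^{-2}),\qquad l=0,1,\quad\chi\in C_c^\infty(\Sigma).
\end{equation}
Then $\tilde q-q$ and $W$ have zero Cauchy data. The linearized version holds as well.
\end{lemma}

\begin{proof}
Write $Tg=\bar Y\cdot S_qg+\tilde\sigma\overline{\tilde E}\cdot Dg$, where $Y=(\tilde\sigma-\sigma)E+\tilde\sigma W$. All the identities below hold on $\bO$. We insert Lemma \ref{lem:symb} into \eqref{eq:test} three times.

First take $l=0$. The leading term gives $\bar Y\cdot v=0$ for all probes, so $Y=0$. The tangential part of this equation gives $(\tilde\sigma-\sigma)f=0$. Hence $\tilde\sigma=\sigma$ and $W=0$.

Now that $Y=0$, the term of order $\lambda^{-1}$ gives $(\bar E\cdot\nu)(\nabla u\cdot v)=0$. Hence $\nabla u=0$.

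Finally take $l=1$. What we have shown implies $e^{-i\lambda\phi}\partial_\nu Tg_\lambda=\partial_\nu\bar Y\cdot v+O(\lambda^{-1})$, and therefore
\begin{equation}\label{eq:dY}
0=\partial_\nu Y=\partial_\nu(\tilde\sigma-\sigma)\,E+\sigma\,\partial_\nu W.
\end{equation}
Since $W=0$, we have $\nu\cdot\partial_\nu W=\dvg W=-\tilde\alpha\cdot W-\nabla u\cdot E=0$. The normal part of \eqref{eq:dY} thus gives $\partial_\nu(\tilde\sigma-\sigma)=0$, and then $\partial_\nu W=0$. In particular $\curl W=0$. The normal component of a curl involves only tangential derivatives, so
\[
0=\nu\cdot\curl\curl W=(\tilde q-q)\,E\cdot\nu.
\]
Hence $\tilde q=q$, and $\nabla u=0$ gives $\nabla\tilde q=\nabla q$. The same steps prove the linearized version.
\end{proof}

Call $f\in TH^m$ \emph{lacunary} if for each probe there are arbitrarily large $\lambda$ for which
\begin{equation}\label{eq:lac}
f=f_\lambda+\lambda^{-m-1}g_\lambda+r_\lambda,\qquad f_\lambda\text{ smooth},\quad\|f_\lambda\|_{H^{2m}}<\lambda,\quad\|r_\lambda\|_{H^m}<\lambda^{-2m}.
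\end{equation}
For a given probe and a given $\lambda_0$, the set of $f$ having such a decomposition with some $\lambda>\lambda_0$ is open. It is dense because $\|\lambda^{-m-1}g_\lambda\|_{H^m}\to0$. Lacunary illuminations therefore form a residual set, which does not depend on any medium.

\begin{proposition}\label{prop:bdry}
Let $f$ be lacunary and $q,\tilde q\in\mQ$. If $\tilde H=H$, then $\tilde q-q$ and $\tilde E-E$ have zero Cauchy data.
\end{proposition}

\begin{proof}
We check the hypotheses of Lemma \ref{lem:alg}. Put $\eps=\lambda^{-m-1}$. Since $d\phi\ne0$, we have $\|\chi e^{-i\lambda\phi}\|_{H^{-r}}=O(\lambda^{-r})$ for $r\ge0$. Thus \eqref{eq:lac} and Lemma \ref{lem:symb} give
\[
\eps^{-1}\int_{\bO}\chi e^{-i\lambda\phi}E\longrightarrow\int_{\bO}\chi v.
\]
This also holds with $E$ and $v$ replaced by their normal or tangential parts. As the vectors $v$ span $\C^3$, neither $E\cdot\nu$ nor $f$ vanishes on an open set.

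The $f_\lambda$ are bounded in $H^m$. So in $C^1(\cO)$ we have
\[
0=\mB(f,f)=\mB(f_\lambda,f_\lambda)+\eps\,Tg_\lambda+\eps\,\mB(g_\lambda,f_\lambda)+O(\lambda^{-2m}).
\]
Apply $\partial_\nu^l$ with $l\le1$, and integrate over $\bO$ against $\chi e^{-i\lambda\phi}$. The trace of the first term is $O(\lambda^2)$ in $H^{2m-1}(\bO)$. It contributes $O(\lambda^{3-2m})$, which is $O(\eps\lambda^{-2})$ because $m\ge6$. The trace of $\partial_\nu^l\mB(g_\lambda,f_\lambda)$ is $e^{-i\lambda\phi}$ times a function that is $O(\lambda)$ in $C^3$. The total phase is then $-2\lambda\phi$, and three integrations by parts show that the third term contributes $O(\eps\lambda^{-2})$. Dividing by $\eps$ gives \eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
Let $\mU$ be the open set of pairs satisfying (H), which is nonempty by Lemma \ref{lem:fields}. If $f_1$ and $f_2$ are lacunary and the data agree, then $\mD=0$ by Proposition \ref{prop:bdry}. Proposition \ref{prop:hyp} gives $\tilde q=q$.
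\end{proof}

\section{Ellipticity up to the boundary}\label{sec:ell}

We first show that, under (E), the operator $L=(L_1,\dots,L_4)$ needs no additional boundary condition. Until the proof of Theorem \ref{thm:lip}, the illuminations are smooth and their fields vanish nowhere.

Freeze the coefficients at a boundary point and work in the half-space $z>0$. Put $U=U_1+iU_2=\Delta_D^{-1}u$, and let $h=h_1+ih_2$ be the harmonic extension of $\partial_\nu U|_{z=0}$. Then
\[
\Delta_D^{-1}(E_j\cdot\nabla u)=E_j\cdot\nabla U-(E_j\cdot\nu)h,\qquad
\frac{(E_j\cdot\nu)\bar E_j}{|E_j|^2}=M_j\nu+\frac i2\,\nu\times N_j.
\]
By \eqref{eq:G} and \eqref{eq:L}, the frozen principal part of $H_j^{-1}L_j$ sends $(a,b)$ to
\begin{equation}\label{eq:model}
b-2M_j:\nabla^2U_1+2M_j\nu\cdot\nabla h_1-(\nu\times N_j)\cdot\nabla h_2.
\end{equation}
The boundary symbol at a unit tangent vector $\xi$ is obtained by replacing $\nabla$ with $i\xi-\nu\partial_z$. Then $a,b,U_1,U_2$ become complex functions of $z$, and $h_1,h_2$ become multiples of $e^{-z}$.

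\begin{lemma}\label{lem:lop}
Assume {\rm(E)}. The principal interior and boundary symbols of $L$ are injective. For any three of the four indices and any boundary point, the boundary symbol of the corresponding three components of $L$ is injective for all but finitely many unit tangent vectors.
\end{lemma}

\begin{proof}
The interior symbol is injective by \eqref{eq:symb}. Let $I$ be a set of indices. We claim that the boundary symbol of $(L_j)_{j\in I}$ is injective at $\xi$ provided that
\begin{enumerate}
\item[(a)] the polynomials $t\mapsto(M_i-M_j)(\xi+t\nu)$, $i,j\in I$, have no common complex root;
\item[(b)] $(N_i-N_j)\cdot(\xi\times\nu)\ne0$ for some $i,j\in I$.
\end{enumerate}
Suppose that \eqref{eq:model} vanishes for all $j\in I$. Subtract two of these equations and apply $\partial_z+1$, which annihilates $h_1$ and $h_2$. We find that $(\partial_z+1)U_1$ is annihilated by all the operators $(M_i-M_j)(i\xi-\nu\partial_z)$. By (a), their characteristic polynomials generate the unit ideal, so $(\partial_z+1)U_1=0$. Since $U_1(0)=0$, we get $U_1=0$, and hence $a=0$ and $h_1=0$. The differences of the equations and (b) now give $h_2=0$. Finally \eqref{eq:model} gives $b=0$, which proves the claim.

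For $I=\{1,2,3,4\}$, condition (E) gives (a) and (b) for every $\xi$. Let $I$ have three elements. Two of the differences $M_i-M_j$, $i,j\in I$, span the others. They have finitely many common zeros in $\C P^2$, since a common curve would meet the zero set of the remaining difference by B\'ezout's theorem, contrary to (E). So (a) fails for only finitely many $\xi$. The vectors $N_i-N_j$, $i,j\in I$, span a plane, and one of them is therefore not parallel to $\nu$. So (b) fails for at most two $\xi$.
\end{proof}

It follows that $L^*L$ is elliptic. Indeed, its interior symbol is positive, and its boundary symbol is self-adjoint, Fredholm and injective. Thus $\ker L$ is finite-dimensional and consists of smooth functions. If $\Pi$ is the orthogonal projection onto it, then
\begin{equation}\label{eq:R}
R=(L^*L+\Pi)^{-1}L^*
\end{equation}
has order and class zero, and $RL=I-\Pi$.

\begin{lemma}\label{lem:inj}
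There are four smooth illuminations satisfying {\rm(H)} and {\rm(E)} for which $L$ is injective.
\end{lemma}

\begin{proof}
Among the smooth quadruples satisfying (H) and (E), those that minimize $\dim\ker L$ form a nonempty open set, because this dimension is upper semicontinuous. For each $y\in\bO$, the linear maps $f\mapsto f(y)$ and $f\mapsto(S_qf\cdot\nu)(y)$ are nonzero, by Lemma \ref{lem:symb}. By Baire's theorem we can choose a minimizing quadruple for which all $f_j$ and $E_j\cdot\nu$ are nonzero on a countable dense subset of $\bO$.

Let $\dot q\in\ker L$ have real coordinates $(a,b)$. Fix $j$, and let $T$ be the linearized version of \eqref{eq:T} for $f=f_j$. It is a Poisson operator, and we claim that it is smoothing.

Given a smooth tangential field $g$, let $L^t$ be the linearization obtained on replacing $f_j$ by $f_j+tg$, with $t$ real and small. Let $\Pi_t$ be the spectral projection of $(L^t)^*L^t$ for a fixed small disc around $0$. It is smooth in $t$ and has rank $\dim\ker L$. By minimality its range is $\ker L^t$. Differentiating $L^t\Pi_t\dot q=0$ at $t=0$ shows that $2\Re(Tg)\,\mathbf e_j$ lies in the range of $L$, where $\mathbf e_j$ is the $j$th basis vector of $\C^4$. Replacing $g$ by $ig$, we see that $(Tg)\mathbf e_j$ lies in the range of the complexified operator. Hence the Poisson operator $\mathcal Pg=R((Tg)\mathbf e_j)$ satisfies
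\[
L_j\mathcal P=T,\qquad L_i\mathcal P=0\quad(i\ne j).
\]
By Lemma \ref{lem:lop}, applied to the three indices $i\ne j$, the principal symbol of $\mathcal P$ vanishes for a dense set of tangent vectors. By continuity it vanishes for all of them, so $\mathcal P$ is one order lower. Repeating the argument shows that $\mathcal P$ is smoothing, and hence so is $T$.

In particular \eqref{eq:test} holds. By Lemma \ref{lem:alg}, $\dot q$ and all the $W_j$ have zero Cauchy data. The linearized version of Proposition \ref{prop:hyp} gives $\dot q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
For the quadruple of Lemma \ref{lem:inj}, the operator \eqref{eq:R} is a left inverse of $L$. Thus
\begin{equation}\label{eq:lin}
\|\dot q\|_{H^k}\le C\|L\dot q\|_{H^k},\qquad k=0,\dots,m.
\end{equation}
Multiplication is continuous from $H^m\times H^k$ to $H^k$. By \eqref{eq:L}, the estimate \eqref{eq:lin} therefore persists, uniformly, on a bounded open neighborhood $\mU\subset(TH^m)^4$ of this quadruple. We may assume that (H) holds on $\mU$.

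Since $W_j=G_q((\tilde q-q)\tilde E_j)$, we have $\|W_j\|_{H^k}\le C\|\tilde q-q\|_{H^k}$ for $\tilde q\in\mK$. Moreover,
\[
\tilde H_j-H_j-L_j(\tilde q-q)=(\tilde\sigma-\sigma)(|\tilde E_j|^2-|E_j|^2)+\sigma|W_j|^2+2\sigma\Re\big(\bar E_j\cdot G_q((\tilde q-q)W_j)\big).
\]
The $H^k$ norm of the right-hand side is at most $C\|\tilde q-q\|_{H^m}\|\tilde q-q\|_{H^k}$. Hence there is $\delta>0$ such that \eqref{eq:lip} holds throughout $\mU$ for those $\tilde q\in\mK$ with $\|\tilde q-q\|_{H^m}<\delta$.

The rest of $\mK$ is compact, and on it the left-hand side of \eqref{eq:lip} is bounded. The minimum of $\sum_j\|\tilde H_j-H_j\|_{L^2}$ over this set depends continuously on the illuminations. It is positive when all four are lacunary, by Propositions \ref{prop:bdry} and \ref{prop:hyp}. So it is positive on an open dense subset of $\mU$ that contains every lacunary quadruple in $\mU$. This proves both assertions.
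\end{proof}

\section{Optimality}\label{sec:opt}

\begin{proof}[Proof of Theorem \ref{thm:loss}(ii)]
Choose a ball $B\Subset\Omega$ in which each $E_j$ vanishes either identically or nowhere. Fields of the first kind, and their data, are unchanged by perturbations of $q$ supported in $B$. Since $\ell_J$ decreases with $J$, we may discard them; if no field remains, the assertion is trivial.

We construct complex wave packets $(a,b)$ of frequency $\lambda\to\infty$, supported in a fixed compact subset of $B$. They satisfy $\|a\|_{H^r}\asymp\lambda^r\|a\|_{L^2}$ and $\|b\|_{H^r}\le C_r\lambda^r\|a\|_{L^2}$ for every real $r$. As $G_q$ is pseudolocal, the linearized fields $W_j$ are $O(\lambda^{-\infty})$ away from that compact set, with all derivatives and up to $\bO$. So the boundary terms in \eqref{eq:loss} are negligible, and $L_j$ may be treated as a pseudodifferential operator in $B$ with principal symbol \eqref{eq:symb}. Below, $\chi$ is a nonzero smooth function with suitably small support.

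\emph{The case $J=3$.} Fix $x_0\in B$. By Brickman's theorem \cite{Br}, the image of the unit sphere of $\R^3$ under two real quadratic forms is convex. For the traceless forms $M_1-M_2$ and $M_1-M_3$ at $x_0$, the average of the images of $e_1,e_2,e_3$ is the origin. Hence there is a unit vector $\xi_0$ at which all $M_j(x_0,\xi_0)$ coincide. Take
\[
a=e^{i\lambda\xi_0\cdot x}\chi\big(\lambda^{1/2}(x-x_0)\big),\qquad b=2M_1(x_0,\xi_0)\,a.
\]
The symbols \eqref{eq:symb} annihilate this pair at $(x_0,\xi_0)$, and the packet has width $\lambda^{-1/2}$ in both $x$ and $\xi/\lambda$. Thus $\|L_j(a,b)\|_{H^k}\le C\lambda^{k-1/2}\|a\|_{L^2}$.

\emph{The case $J=2$.} On a smaller ball there is a real function $\phi$ with $\nabla\phi\ne0$ and $(M_1-M_2)(x,\nabla\phi)=0$. This is clear if $M_1=M_2$ in $B$. Otherwise $M_1-M_2$ is nonzero, hence indefinite, at some point. There it has a real zero $\xi_0$ with $(M_1-M_2)\xi_0\ne0$, and Hamilton--Jacobi theory provides $\phi$. Take
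\[
a=\chi e^{i\lambda\phi},\qquad b=2|\nabla\phi|^{-2}M_1(x,\nabla\phi)\,a.
\]
The leading term of $L_j(a,b)$ vanishes, so $\|L_j(a,b)\|_{H^k}=O(\lambda^{k-1})$.

\emph{The case $J=1$.} Take $a=\chi e^{i\lambda x_1}$ and $b=e^{i\lambda x_1}\sum_{r<r_0}\lambda^{-r}b_r$. The coefficient of $b$ in \eqref{eq:symb} is $H_1\ne0$. We can therefore choose $b_0,b_1,\dots$ successively, with supports in that of $\chi$, so as to cancel the first $r_0$ terms in the expansion of $L_1(a,b)$. Then $\|L_1(a,b)\|_{H^k}=O(\lambda^{k-r_0})$, with $r_0$ as large as we wish.

In each case $\|a\|_{H^{k-\ell}}\asymp\lambda^{k-\ell}\|a\|_{L^2}$, so the linearized version of \eqref{eq:loss} fails when $\ell<\ell_J$. Taking real or imaginary parts of $(a,b)$, we obtain actual perturbations $\dot q_\lambda$ for which it fails. Put $\tilde q=q+\eps_\lambda\dot q_\lambda$ for $\lambda\in\mathbb N$. If $\eps_\lambda\to0$ fast enough, these media converge to $q$ in $\mQ$ and the errors of linearization are negligible.
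\end{proof}

For one illumination, we also obtain non-uniqueness among media of any given finite smoothness.

\begin{proposition}\label{prop:one}
Let $q\in\mQ$, let $f$ be smooth with $H>0$ on $\cO$, and let $k\ge3$. Every neighborhood of $q$ in $H^k(\Omega)$ contains an infinite-dimensional manifold of media that all have the same datum for the illumination $f$.
\end{proposition}

\begin{proof}
Restrict $H^{-1}L_1$ to the subspace $a=0$, on which $\Im u=b\tan(\arg q)$. Its interior symbol is $1$. In \eqref{eq:model} we have $U_1=h_1=0$ and $h_2=\tan(\arg q)\,e^{-z}\int_0^\infty e^{-z'}b\,dz'$. So its boundary symbol is the identity plus a skew-adjoint operator, and is invertible. The restriction is therefore Fredholm on $H^k$.

The data map is smooth near $q$ in $H^k$, because $\tilde E=(I-G_q(\tilde q-q))^{-1}E$. At nearby media its derivative is still Fredholm on the same subspace, which has infinite codimension. Hence this derivative has finite corank and infinite-dimensional kernel. The corank is upper semicontinuous, so it is constant near a point of the neighborhood where it is minimal. The constant rank theorem at such a point gives the result.
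\end{proof}

\begin{remark}\label{rem:radial}
No number of linearly independent illuminations guarantees uniqueness. Let $\Omega$ be the unit ball and let $q\in\mQ$ be radial. For each spherical harmonic $Y$ of degree $l\ge1$, extended to be homogeneous of degree zero, the field $E=r^{-1}y(r)\,x\times\nabla Y$ solves Maxwell's equations if $y$ is the regular solution of $y''=(l(l+1)r^{-2}-q)y$. We have $(\Im\bar yy')'=-\omega\sigma|y|^2$, so $y=\varrho e^{i\theta}$ has no zero for $r>0$.

Change $\varrho$ slightly, on a compact subinterval of $(0,1)$, to a function $\tilde\varrho$, and put $\tilde\theta'=\varrho^2\theta'/\tilde\varrho^2$. One nondegenerate scalar constraint on $\tilde\varrho$ makes $\tilde y=\tilde\varrho e^{i\tilde\theta}$ equal to $y$ outside that subinterval. Then $\tilde q=l(l+1)r^{-2}-\tilde y''/\tilde y$ belongs to $\mQ$ and satisfies $\tilde\sigma\tilde\varrho^2=\sigma\varrho^2$. The two media differ, but they have the same internal and Cauchy data for a $(2l+1)$-dimensional space of illuminations.
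\end{remark}

\section{Conditions on the polarizations: CGO solutions}\label{sec:CGO}

It remains to prove Lemma \ref{lem:fields}. Besides the nearly circularly polarized plane waves used in \cite{BZ}, we need a second polarization and a curved wave. We obtain all three from the reduction to a Schr\"odinger system of Colton and P\"aiv\"arinta \cite{CP} and the periodic solution operator of H\"ahner \cite{Ha}.

Take a cube $Q=(-c,c)^3$ containing $\cO$. Extend $q$ smoothly so that $\Re q>0$ and $q-1\in C_c^\infty(Q)$.

\begin{lemma}\label{lem:CGO}
Let $\zeta\cdot\zeta=1$, $\Im\zeta=se_2$ and $\zeta\cdot\eta=0$, and put $\Psi_0=(\eta,i\zeta\times\eta)$. For each $l$ and all large $s$, the equation $\curl\curl E=qE$ has a smooth solution in $Q$ with
\[
(q^{1/2}E,\curl E)=e^{i\zeta\cdot x}(\Psi_0+r),\qquad\|r\|_{C^l}\le C_l|\Psi_0|/s.
\]
\end{lemma}

\begin{proof}
Consider the following system for two unknown fields $E$ and $B$:
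\begin{align}
\Delta E+(\alpha\cdot\nabla)E+(E\cdot\nabla)\alpha+\alpha\times B+qE&=0,\label{eq:E}\\
\Delta B+\nabla q\times E+qB&=0.\label{eq:Bf}
\end{align}
For $\Psi=(q^{1/2}E,B)$ it reads $(\Delta+1)\Psi=\mathcal V\Psi$, with a matrix $\mathcal V\in C_c^\infty(Q)$. So we must solve
\begin{equation}\label{eq:r}
(\Delta+2i\zeta\cdot\nabla-\mathcal V)r=\mathcal V\Psi_0.
\end{equation}
We work with functions that are $2c$-periodic in $x_1,x_3$ and $2c$-antiperiodic in $x_2$. Their frequencies satisfy $|\xi_2|\ge\pi/(2c)$, so the symbol of $\Delta+2i\zeta\cdot\nabla$ has modulus at least $\pi s/c$. For large $s$, a Neumann series shows that the operator in \eqref{eq:r} has an inverse of norm $O(1/s)$ on any given Sobolev space of such functions. This gives $r$ and its estimate.

We still have to verify Maxwell's equations. Let $Z=B-\curl E$ and $\beta=\dvg B=\dvg Z$. Equation \eqref{eq:E} can be written as
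\begin{equation}\label{eq:E2}
\Delta E+\nabla(\alpha\cdot E)+qE+\alpha\times Z=0.
\end{equation}
Subtract its curl from \eqref{eq:Bf}, and take the divergence of \eqref{eq:Bf}. This gives
\[
\Delta Z+(\alpha\cdot\nabla)Z+qZ=\alpha\beta-Z\,\dvg\alpha+(Z\cdot\nabla)\alpha,\qquad\Delta\beta+q\beta+\nabla q\cdot Z=0.
\]
Hence $e^{-i\zeta\cdot x}(q^{1/2}Z,\beta)$ solves a homogeneous equation of the type \eqref{eq:r}. It satisfies our periodicity conditions, because the contribution of $\Psi_0$ cancels near $\partial Q$. It therefore vanishes for large $s$. The divergence of \eqref{eq:E2} now gives $(\Delta+q)(\dvg E+\alpha\cdot E)=0$. Since $\zeta\cdot\eta=0$, the same argument gives $\dvg E+\alpha\cdot E=0$. Thus \eqref{eq:E2} reduces to $\curl\curl E=qE$.
\end{proof}

We apply the lemma in three ways. Put $\mu=\sqrt{s^2+1}$ and $\zeta=(\mu,is,0)$.

\smallskip
\emph{Circular polarization.} For $\eta=(1,i\mu/s,0)$ we have $\zeta\cdot\eta=0$ and $\zeta\times\eta=ie_3/s$. So $\Psi_0$ is bounded, and $E$ is a nonvanishing scalar function times $(1,i,0)+O(1/s)$. After a rotation of the coordinates, we obtain for any unit vector $d$ a nonvanishing field with
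\begin{equation}\label{eq:circ}
M=\tfrac12(I-d\otimes d)+O(1/s),\qquad N=d+O(1/s)\qquad\text{in }C^1(\cO).
\end{equation}

\smallskip
\emph{A second polarization.} For $\eta=e_3$ we have $\Psi_0=O(s)$, so $r$ is bounded in $C^1$. Write $E=e^{i\zeta\cdot x}A$. Then $A$ is bounded in $C^1$, and the formula for $\curl E$ gives $\zeta\times(A-e_3)=O(1)$. The kernel of the cross product with $(1,i,0)$ is spanned by $(1,i,0)$. Hence
\[
A=e_3+\gamma(x)(1,i,0)+O(1/s),
\]
with $\gamma$ bounded uniformly in $x$ and $s$. In particular $E\ne0$, and for real unit vectors $\xi\perp e_3$,
\begin{equation}\label{eq:second}
M(x,\xi)=\frac{|\gamma|^2}{1+2|\gamma|^2}+O(1/s)\le\frac12-c_0,
\end{equation}
where $c_0>0$ is independent of large $s$.

\smallskip
\emph{A curved wave.} Apply the lemma with
\[
\zeta_\theta=(\mu\cos\theta,\,is,\,\mu\sin\theta),\qquad\eta_\theta=(\cos\theta,\,i\mu/s,\,\sin\theta),
\]
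and call the solution $E_\theta$. Differentiating \eqref{eq:r} in $\theta$ produces terms such as $\partial_\theta\zeta_\theta\cdot\nabla r$, which are $O(1)$. By induction, any fixed derivative of $r$ in $(x,\theta)$ is $O(1/s)$.

For a large constant $R_0$, introduce polar coordinates $(x_1+R_0,x_3)=\varrho(\cos\vartheta,\sin\vartheta)$, so that $|\vartheta|<\pi/4$ on $\cO$. Take $\chi\in C_c^\infty(-\frac\pi2,\frac\pi2)$ equal to one on $[-\frac\pi4,\frac\pi4]$, and form the solution
\[
E=\int\chi(\theta)\,e^{i\mu R_0\cos\theta}E_\theta\,d\theta.
\]
The phase is $\mu\varrho\cos(\theta-\vartheta)$. Its only critical point in the support of $\chi$ is $\theta=\vartheta(x)$, which is nondegenerate. By stationary phase with the parameter $x$, the field $E$ is a nonvanishing scalar function times $e_\varrho+ie_2+O(1/s)$, where $e_\varrho=(\cos\vartheta,0,\sin\vartheta)$ and the error is measured in $C^1(\cO)$. So \eqref{eq:circ} holds with the variable direction
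\begin{equation}\label{eq:curved}
d(x)=(-\sin\vartheta,0,\cos\vartheta),\qquad (v\cdot\nabla)d=-\varrho^{-1}(v\cdot d)\,e_\varrho\quad(v\in\R^3).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:fields}]
For $J=2$, let $E_1$ have the second polarization, and let $E_2$ be circular with $d=e_3$. By \eqref{eq:circ} and \eqref{eq:second}, $P=M_1-M_2$ satisfies (H) for large $s$.

For $J=3,4$ we use fields of the form \eqref{eq:circ} with directions $d_j$. The conditions are stable under $C^1$-small changes of $M_j$ and $N_j$, so it suffices to check them in the limit $s\to\infty$.

For $J=4$, take $d_j=e_j$ for $j\le3$, and $d_4=(1,1,1)/\sqrt3$. These vectors are affinely independent. A common complex zero of the differences $M_i-M_j$ satisfies
\[
\xi_1^2=\xi_2^2=\xi_3^2=\tfrac13(\xi_1+\xi_2+\xi_3)^2.
\]
The first two equalities make the last expression equal to $3\xi_1^2$ or $\xi_1^2/3$, so $\xi=0$. This proves (E). Condition (H) holds with $P=M_1+M_2-2M_3$.

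For $J=3$, take $d_1=e_1$, $d_2=(e_2+e_3)/\sqrt2$, and let $d_3$ be the direction \eqref{eq:curved}. As $R_0\to\infty$, we have $d_3\to e_3$ and $e_\varrho\to d_1$ uniformly on $\cO$. So $P=M_1+M_2-2M_3$ satisfies (H) for large $R_0$. Next,
\[
2p_1=(d_1\cdot\xi)^2-(d_2\cdot\xi)^2,\qquad 2p_2=(d_3\cdot\xi)^2-(d_1\cdot\xi)^2,
\]
and \eqref{eq:curved} gives
\[
\{p_1,p_2\}=-\varrho^{-1}(d_3\cdot\xi)(e_\varrho\cdot\xi)\big[(d_1\cdot\xi)(d_1\cdot d_3)-(d_2\cdot\xi)(d_2\cdot d_3)\big].
\]
At a real unit vector $\xi$ with $p_1=p_2=0$, the three numbers $|d_j\cdot\xi|$ are equal. They are bounded below because the $d_j$ are uniformly linearly independent. Since $e_\varrho\to d_1$, $d_1\cdot d_3\to0$ and $d_2\cdot d_3\to1/\sqrt2$, no factor of the bracket vanishes there when $R_0$ is large. Fixing such an $R_0$ and then taking $s$ large gives (S).

In all cases the illuminations are the traces $f_j=\nu\times E_j|_{\bO}$.
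\end{proof}

\end{document}
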